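\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Act}{\mathbb{A}}
\newcommand{\Bc}{\mathsf{B}}
\newcommand{\Dc}{\mathsf{D}}
\newcommand{\Tc}{\mathsf{T}}
\newcommand{\Uc}{\mathsf{U}}
\newcommand{\Zc}{\mathsf{Z}}
\newcommand{\rw}[1]{\xhookrightarrow{\,#1\,}}
\newcommand{\toe}{\to_\eps^*}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\tape}{\operatorname{tape}}
\newcommand{\node}[1]{\langle #1\rangle}
\newcommand{\Look}{\mathsf{look}}
\newcommand{\Rep}{\mathsf{rep}}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\Play}{\mathsf{play}}
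\newcommand{\Push}{\mathsf{push}}
\newcommand{\Chk}{\mathsf{check}}
\newcommand{\EXP}{\textup{\textsc{ExpTime}}}
\newcommand{\dexp}{2^{2^{|\Pp|^{O(1)}}}}

\title{A Short Proof That Weak Bisimulation Finiteness of Pushdown Systems
With Deterministic $\eps$-Transitions Is 2-ExpTime-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"oller and Parys showed that it is 2-\EXP-complete to decide whether a pushdown
system with deterministic $\eps$-transitions is weakly bisimilar to some finite
system. We give a short proof of their theorem. Like theirs, it has three parts: a
doubly exponential bound on the number of bisimulation classes, an algorithm, and a
reduction. For the bound, we cut a stack into exponentially many symbols and loops.
Instead of pumping a loop, we pump a short word obtained from its image in a finite
monoid. This removes the need for nested decompositions and infinite stacks. For the
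reduction, we read every stack as an exponentially long tape, so that no addresses
have to be written down or verified.
\end{abstract}

\section{Introduction}

A recursive program may have infinitely many configurations and yet only finitely
many behaviors. In that case a finite system can stand in for it during
verification. If programs are modeled by pushdown systems and behaviors are compared
by weak bisimilarity, recognizing this situation is the \emph{weak bisimulation
finiteness} problem: is a given configuration weakly bisimilar to a state of some
finite system? The finite system is not given, and the main difficulty is to bound
its size.

For deterministic pushdown automata this is essentially the regularity problem.
Stearns~\cite{Stearns} proved it decidable, and Valiant~\cite{Valiant} solved it in
doubly exponential time. Jan\v{c}ar~\cite{Jancar} proved decidability when only the
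$\eps$-transitions have to be deterministic. His algorithm makes calls to
bisimilarity checking, which is Ackermann-complete for these systems~\cite{JS19}.
G\"oller and Parys found an elementary bound for systems without
$\eps$-transitions~\cite{GP20}. They then proved that the problem with deterministic
$\eps$-transitions is 2-\EXP-complete~\cite{GP}. To our knowledge, theirs is the only
previous proof of this theorem.

\paragraph{Our contribution.}
We reprove the theorem of~\cite{GP} in full, including the doubly exponential bound
on the number of classes. There are three simplifications.

First, the word that we pump need not occur in the stack. It only has to have a
suitable image in a finite monoid, so it can be chosen short. As a result one flat
use of the pigeonhole principle decomposes the stack, and all stacks are ordinary
finite words. In~\cite{GP} factors of the stack itself are pumped. That requires a
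nested decomposition into pumping triples, stacks with nested formal $\omega$-powers
and their own transition rules, types of decompositions, and several inductions over
these objects.

Second, we control runs that dig into the stack by a static invariant, called a
\emph{closed set} of classes. It replaces the almost-popping runs of~\cite{GP} and
the estimates for their compositions.

Third, our reduction uses a machine with a rotating tape and an encoding under which
every stack denotes some tape. Two small tests then suffice. The address counters
of~\cite{GP} disappear, and so do the gadgets that check increments, head positions,
and the initial configuration.

\paragraph{Related and future work.}
Several ideas are inherited. Comparing a pumped configuration with its limit by means
of equivalence levels is due to Jan\v{c}ar~\cite{Jancar}. Closed sets are a semantic
counterpart of the graph presentations of regular terms used there. The strategy of
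Lemma~\ref{lem:main} is that of G\"oller and Parys~\cite{GP}, with roots
in~\cite{GP20}: imitate a popping run from the limit, extract self-referential
descriptions of classes, use them to bound the exponent, and carry along a second
bound that grows only linearly. Our algorithm is a variant of their level-by-level
refinement. From their lower bound we keep the binary search by $\eps$-transitions,
the argument that the simulation has finitely many classes, and the final counter.
Disjunctions are implemented by the Defender's forcing technique of Jan\v{c}ar and
Srba~\cite{JS08}.

Apart from textbook facts, we use two results without proof: the reachable
configurations of a pushdown system are recognized by an automaton computable in
polynomial time~\cite{EHRS}, and alternating exponential space equals
2-\EXP~\cite{CKS}. Both hardness proofs depend on $\eps$-transitions, so the exact
complexity without them remains a question for future work.

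\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} states the theorem and Section~\ref{sec:overview} outlines
the upper bound. Sections~\ref{sec:basics}--\ref{sec:closed} prepare the bound on the
number of classes, which is proved in Section~\ref{sec:core}. The algorithm is in
Section~\ref{sec:algorithm} and the lower bound in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

A \emph{pushdown system with deterministic $\eps$-transitions} ($\eps$-PDS) is a
tuple $\Pp=(Q,\Gamma,\Act,\Delta)$ of finite sets of states, stack symbols, actions,
and rules. A rule has the form $pX\rw{a}q\beta$ with $p,q\in Q$, $X\in\Gamma$,
$\beta\in\Gamma^*$, and $a\in\Act\cup\{\eps\}$. A \emph{head} $pX$ that has an
$\eps$-rule has no other rule. We write $|\Pp|$ for the length of the description of
$\Pp$.

\emph{Configurations} are words in $Q\Gamma^*$, with the top of the stack on the
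left. The above rule gives the \emph{steps} $pX\eta\to_a q\beta\eta$ for all
$\eta\in\Gamma^*$. A step is \emph{reading} if $a\neq\eps$. A \emph{run} is a
sequence of consecutive steps, and $c\to^*d$ means that there is a run from $c$ to
$d$. A configuration is \emph{stable} if it has no $\eps$-step. It \emph{vanishes}
if it reaches an empty stack by zero or more $\eps$-steps.

Let $\Rightarrow_\eps$ be $\toe$, and let $\Rightarrow_a$ be $\toe\to_a\toe$ for
$a\in\Act$. A \emph{weak bisimulation} is a symmetric relation such that whenever $c$
is related to $d$ and $c\Rightarrow_a c'$ with $a\in\Act\cup\{\eps\}$, there is
$d\Rightarrow_a d'$ with $c'$ related to $d'$. \emph{Weak bisimilarity} $\approx$ is
the largest weak bisimulation, and $[c]$ is the \emph{class} of $c$. The same
definitions apply to any labeled transition system, and to the disjoint union of two.
We study the following problem.

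\medskip
\noindent\underline{\textsc{Weak Bisimulation Finiteness for $\eps$-PDS}}\\
\textbf{Input:} An $\eps$-PDS $\Pp$ and an initial configuration
$q_0X_0\in Q\Gamma$.\\
\textbf{Question:} Is $q_0X_0$ weakly bisimilar to a state of a finite system?
\medskip

Call a configuration \emph{reachable} if it is reachable from $q_0X_0$, and call its
class reachable too. The answer is positive exactly when there are finitely many
reachable classes.

An \emph{$a$-move} from $c$ to $d$, for $a\in\Act$, is a run $c\toe\to_a d$. By
determinism, every configuration has at most $|\Delta|$ moves, and an $\eps$-step does
not change the available actions and targets. Hence ordinary bisimilarity with
respect to moves contains all $\eps$-steps and is a weak bisimulation. So
$\eps$-steps preserve classes, which in turn makes $\approx$ a bisimulation with
respect to moves. Thus the two notions coincide. The \emph{distance} from a class $C$
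to a class $C'$ is the least number of moves leading from a member of $C$ into $C'$.
It does not depend on the chosen member, so at most $(|\Delta|+1)^k$ classes lie
within distance $k$ of $C$.

Let $\approx_0$ be the full relation. Let $c\approx_{k+1}d$ if every move of either
configuration is matched by a move of the other with the same action and
$\approx_k$-related target. These are equivalences, each refining the previous one.
By finite branching their intersection is $\approx$. The \emph{equivalence level}
$\lev(c,d)=\sup\{k\mid c\approx_k d\}$ depends only on $[c]$ and $[d]$, is $\infty$
exactly when $c\approx d$, and satisfies
\begin{equation}\label{eq:ultra}
 \lev(c,c'')\geq\min\{\lev(c,c'),\lev(c',c'')\}.
\end{equation}

An $\eps$-PDS is in \emph{normal form} if every rule $pX\rw{a}q\beta$ has
$|\beta|\leq2$, and $\beta=\eps$ when $a=\eps$. The next lemma is folklore
(cf.~\cite[Section~2]{GP}).

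\begin{lemma}\label{lem:normal}
An instance can be brought into normal form in polynomial time, preserving the
initial configuration up to weak bisimilarity.
\end{lemma}

\begin{proof}
Using fresh states and $\eps$-rules, first make all rules write at most two symbols.
The triples with $pX\toe q$ can be computed by the usual saturation. Follow the
$\eps$-run from a head $pX$, skipping in one go every part that pops a symbol. A head
that cannot be skipped is never popped, so if such a head occurs twice, the run is
infinite. In polynomial time we therefore find that the run is infinite, or ends in
some $q\in Q$, or ends in a stable $qY\alpha$. Replace the $\eps$-rule of $pX$,
respectively, by nothing, by $pX\rw{\eps}q$, or by the rules $pX\rw{a}q'\beta\alpha$
for all $qY\rw{a}q'\beta$. This preserves moves.

Now all $\eps$-rules pop, but other rules may be long again. Take new stack symbols
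$\node{\alpha}$, where $\alpha$ is a single symbol or a nonempty suffix of a word
written by a rule, and let $\node{\eps}=\eps$. If $p\alpha\toe q$, put
$p\node{\alpha}\rw{\eps}q$. Otherwise $p\alpha\toe p'X\alpha'$ with $p'X$ stable, and
we put $p\node{\alpha}\rw{a}q\node{\beta}\node{\alpha'}$ for all $p'X\rw{a}q\beta$.
Erasing the brackets preserves moves.
\end{proof}

The rest of the paper proves the following theorem.

\begin{theorem}[G\"oller and Parys~\cite{GP}]\label{thm:complete}
\textsc{Weak Bisimulation Finiteness for $\eps$-PDS} is 2-\EXP-complete under
polynomial-time reductions.
\end{theorem}

\section{Overview of the upper bound}\label{sec:overview}

Suppose that there are finitely many reachable classes. We build a reachable stack
from the bottom and follow its \emph{view}, the tuple of classes $[r\eta]$ of the
current part $\eta$ for the relevant states $r$. Adding a symbol changes the view in
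a determined way. We show that adding a \emph{loop} $\gamma$, however long, leaves
only doubly exponentially many possibilities. This is enough, because every stack
consists of exponentially many symbols and loops.

Let $\theta=\gamma\eta$. On top of $\theta$ we pump a short word $\beta$ that behaves
like a power of $\gamma$. A state that pops $\beta$ by $\eps$-steps goes on to pop
$\gamma$ by $\eps$-steps, so its class is known from the view of $\eta$. Every other
state needs an action to pop $\beta$. Adding $\beta$ therefore raises equivalence
levels, and for some $e$ the view of $\beta^e\theta$ no longer depends on $\gamma$.

Now take a run that pops $\beta^e$ and ends in $r\theta$. Imitate it from a fixed
representative of its initial class. If the imitation ends with few symbols pushed,
there are few possibilities for $[r\theta]$. Otherwise it ends by pushing a word of
exponential length, and what lies under that word is close to a much earlier point of
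the popping run. This expresses $[r\theta]$ by a short \emph{recipe} in terms of the
view of $\beta^j\theta$, for some $1\leq j\leq e$. Counting recipes bounds $e$. The
recipes and exponents together form a system of equations for the view of $\theta$,
and this system has only one solution.

The imitation could also dig deep into the classes inherited from $\eta$. We handle
this by enclosing every view in a \emph{closed} set of classes, which accounts for
all such digging. Each piece of the stack multiplies the size of this set by a fixed
doubly exponential factor, which we can afford exponentially many times.

\section{Basic facts on pushdown systems}\label{sec:basics}

Until the end of Section~\ref{sec:algorithm} we fix an instance in normal form. Thus
a step raises the stack height by at most one, and only a reading step can raise it.
We also assume that some stack symbol has no rules.

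For $R\subseteq Q$ and $\alpha\in\Gamma^*$ let
\[
 R\cdot\alpha=\{s\in Q\mid r\alpha\to^*s\text{ for some }r\in R\},
\]
and write $q\cdot\alpha$ for $\{q\}\cdot\alpha$. Then
$(R\cdot\alpha)\cdot\alpha'=R\cdot\alpha\alpha'$, and $q\alpha\to^*t\mu$ implies
$t\cdot\mu\subseteq q\cdot\alpha$. The \emph{view} of a stack $\theta$ from $R$ is the
tuple $\theta|_R=([r\theta])_{r\in R}$. We put
\[
 \lev_R(\theta,\theta')=\min_{r\in R}\lev(r\theta,r\theta'),
\]
with $\min\emptyset=\infty=1+\infty$. This function also satisfies~\eqref{eq:ultra},
and it is $\infty$ exactly when the two views are equal. The next lemma is the
standard congruence property (cf.~\cite{Jancar,GP}).

\begin{lemma}\label{lem:cong}
We have $\lev(q\alpha\theta,q\alpha\theta')\geq\lev_{q\cdot\alpha}(\theta,\theta')$.
If $q\alpha$ does not vanish, then
$\lev(q\alpha\theta,q\alpha\theta')\geq1+\lev_{q\cdot\alpha}(\theta,\theta')$.
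\end{lemma}

\begin{proof}
We show by induction on $k$, for all $q$ and $\alpha$, that
$\lev_{q\cdot\alpha}(\theta,\theta')\geq k$ implies
$q\alpha\theta\approx_k q\alpha\theta'$, and implies
$q\alpha\theta\approx_{k+1}q\alpha\theta'$ if $q\alpha$ does not vanish. The first
statement is trivial for $k=0$. Suppose that it holds for $k$. If $q\alpha$ does not
vanish, the moves of $q\alpha\theta$ and $q\alpha\theta'$ come in pairs with equal
actions and with targets $t\mu\theta$ and $t\mu\theta'$, where $q\alpha\to^*t\mu$.
These targets are $\approx_k$-related because $t\cdot\mu\subseteq q\cdot\alpha$. This
gives the second statement for $k$, and the first for $k+1$ when $q\alpha$ does not
vanish. When $q\alpha\toe s$, use
$q\alpha\theta\approx s\theta\approx_{k+1}s\theta'\approx q\alpha\theta'$.
\end{proof}

\begin{lemma}\label{lem:monoid}
There are a number $2\leq\Bc\leq2^{|\Pp|^{O(1)}}$ and a morphism $\varphi$ from
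$\Gamma^*$ onto a monoid with at most $\Bc$ elements, computable in polynomial time,
such that:
\begin{enumerate}
\item[(a)] if $pX\to^*q$, then some run from $pX$ to $q$ has at most $\Bc$ steps;
\item[(b)] $\varphi(\alpha)$ determines the pairs $(p,q)$ with $p\alpha\to^*q$, the
pairs $(p,q)$ with $p\alpha\toe q$, and the states $q$ for which $q\alpha$ is
reachable;
\item[(c)] every element of the monoid is the image of a word of length at most
$\Bc$.
\end{enumerate}
\end{lemma}

\begin{proof}
A run that pops one symbol consists of a step followed by at most two such runs. It
thus forms a binary tree with nodes labeled by triples $(p,X,q)$. In a shortest run no
label repeats on a branch, so there are fewer than $2^{|Q|^2|\Gamma|}$ steps. This
gives (a).

One can compute in polynomial time a nondeterministic finite automaton accepting the
reachable configurations~\cite{EHRS}. Let $\varphi(\alpha)$ consist of the two
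relations in (b) and the transition relation of this automaton on $\alpha$. All three
compose under concatenation, and there are exponentially many such triples. This gives
(b). For (c), the prefixes of a shortest word with a given image have distinct images.
\end{proof}

\section{Decomposing stacks into loops}\label{sec:loops}

In a stack $\delta=\alpha\eta$, label the position between $\alpha$ and $\eta$ by
$(\varphi(\alpha),\varphi(\eta))$. A factor of $\delta$ is a \emph{loop} if the
positions at its two ends have the same label.

\begin{lemma}\label{lem:cut}
Every stack can be cut into at most $2\Bc^2$ pieces, each a single symbol or a loop.
\end{lemma}

\begin{proof}
Start at the top. Cut off the longest loop that begins at the current position
(possibly empty), cut off one more symbol if any is left, and repeat. The label at the
start of a round never occurs in later rounds, so there are at most $\Bc^2$ rounds.
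\end{proof}

Every element $m$ of a finite monoid has an idempotent power $m^p$ with $p\geq1$. Fix
a word $\beta_m$ of length at most $\Bc$ with $\varphi(\beta_m)=m^p$.

\begin{lemma}\label{lem:pump}
Let $q\alpha\gamma\eta$ be reachable, where the displayed factor $\gamma$ is a loop.
Let $m=\varphi(\gamma)$, $\beta=\beta_m$, and $R=q\cdot\alpha$. Then:
\begin{enumerate}
\item[(a)] $R\cdot\gamma=R\cdot\beta=R$;
\item[(b)] $r\beta^i\gamma\eta$ is reachable for all $r\in R$ and $i\geq0$;
\item[(c)] $r\beta\toe s$ implies $s\beta\toe s$;
\item[(d)] if $s\in R$ and $s\beta\toe s$, then $s\beta^i\gamma\eta\toe s'\eta$ for
all $i\geq0$, where $s'\in R$ depends only on $s$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi(\alpha\gamma)=\varphi(\alpha)$, $\varphi(\gamma\eta)=\varphi(\eta)$,
and $\varphi(\beta)=\varphi(\gamma^p)$. The first and third equalities give (a). The
second and third give $\varphi(\beta^i\gamma\eta)=\varphi(\gamma\eta)$, and
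$r\gamma\eta$ is reachable for $r\in R$; hence (b). If $r\beta\toe s$, then
$r\beta\beta\toe s$ by idempotence. This run passes through $s\beta$ by determinism,
which gives (c). In (d) we have $s\gamma^p\toe s$, so $s\gamma\toe s'$ for some $s'$.
This state is determined by $s$ and $m$, and it belongs to $R\cdot\gamma=R$.
\end{proof}

\section{Runs leaving a closed set}\label{sec:closed}

A set $S$ of classes \emph{supports} a class $C$ if $C$ contains a stable
configuration $qX\eta$ such that $[r\eta]\in S$ for all $r\in q\cdot X$. We call
$qX\eta$ an \emph{anchor} of $C$. The set $S$ is \emph{closed} if it supports each of
its elements. The classes in $S$ need not be reachable. For example, the class of
configurations with empty stack forms a closed singleton, with an anchor given by the
symbol that has no rules. The \emph{weight} of a view is the least size of a closed
set containing all its entries.

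We build closed sets from the sets
\[
 \Sub(R,\alpha,\theta)=\{[s\alpha''\theta]\mid\alpha=\alpha'\alpha'',\
 s\in R\cdot\alpha'\},
\]
which have at most $|Q|(|\alpha|+1)$ elements.

\begin{lemma}\label{lem:sub}
Let $S\supseteq\Sub(R,\alpha,\theta)$.
\begin{enumerate}
\item[(a)] If $r\in R$ and $r\alpha$ does not vanish, then $S$ supports
$[r\alpha\theta]$.
\item[(b)] If $S$ supports $[s\theta]$ for all $s\in R\cdot\alpha$, then it supports
every element of $\Sub(R,\alpha,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an element $[s\alpha''\theta]$ as in the definition. If $s\alpha''$ does not
vanish, its $\eps$-run pops some symbols and stops in a stable $s'X\alpha'''$. Then
$s'X\alpha'''\theta$ is an anchor. Otherwise the element equals $[s'\theta]$ for some
$s'\in R\cdot\alpha$.
\end{proof}

Put $\Dc=3\Bc^4$. The next lemma describes the classes that lie far from a closed set.

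\begin{lemma}\label{lem:leave}
Every finite closed set $S$ is contained in a closed set $S^+$ of size at most
$|S|\cdot|Q|(|\Gamma|+1)^{\Dc}$ with the following property. Let $\pi$ be a run that
starts in a class from $S$ and ends in a class $C\notin S^+$. Then there are
\begin{itemize}
\item a stable configuration $t\nu\rho\in C$ with $|\nu|=\Dc+1$, and
\item a configuration $c$ on $\pi$, followed by at least $\Dc$ reading steps,
\end{itemize}
such that $[u\rho]$ is within distance $\Bc$ of $[c]$ for every $u\in t\cdot\nu$. In
particular, $S^+$ contains all classes at distance less than $\Dc$ from a class in
$S$.
\end{lemma}

\begin{proof}
Fix one anchor for each class in $S$. Let $S^+$ consist of the classes $[t\mu\eta]$
such that $qX\eta$ is one of these anchors, $qX\to^*t\mu$, and $|\mu|\leq\Dc$. Clearly
$S\subseteq S^+$, and the size bound holds. For such a class we have
$\Sub(\{t\},\mu,\eta)\subseteq S^+$, and $[s\eta]\in S$ for $s\in t\cdot\mu$. So $S^+$
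is closed by Lemma~\ref{lem:sub}(b).

Let $C_i$ be the class reached by $\pi$ after $i$ reading steps, and let $C=C_n$.
After dropping a prefix of $\pi$, we may assume that $C_0$ is the only $C_i$ in $S$.
Let $qX\eta$ be its fixed anchor. Match the moves of $\pi$ one by one from $qX\eta$,
and finish with as many $\eps$-steps as possible. This gives a run $\pi'$ that is in
class $C_i$ after $i$ reading steps and ends in a stable configuration.

Since $qX\eta$ is stable, $\pi'$ begins with a reading step, and none of its later
configurations has a class in $S$. Hence $\pi'$ never reaches $r\eta$ with
$r\in q\cdot X$. It therefore ends in some $t\mu\eta$ with $qX\to^*t\mu$, and
$|\mu|>\Dc$ because $C\notin S^+$. Write $\mu\eta=\nu\rho$ with $|\nu|=\Dc+1$.

The run $\pi'$ starts at height at most $|\rho|+1$. Consider its last configuration of
height $|\rho|+1$. Afterwards the stack stays higher, so this configuration has the
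form $pY\rho$ with $pY\to^*t\nu$. It is followed by at least $\Dc$ pushing steps, all
of them reading. Thus $[pY\rho]=C_i$ for some $i\leq n-\Dc$, and we take for $c$ a
configuration reached by $\pi$ after $i$ reading steps. For $u\in t\cdot\nu$ we have
$pY\to^*u$, and Lemma~\ref{lem:monoid}(a) bounds the distance from $[pY\rho]$ to
$[u\rho]$ by $\Bc$.
\end{proof}

\section{The core of the upper bound}\label{sec:core}

Throughout this section we assume that there are finitely many reachable classes. The
main lemma deals with one loop. Its hypotheses are those supplied by
Lemma~\ref{lem:pump}.

\begin{lemma}\label{lem:main}
There is $\Uc\in\dexp$ for which the following holds. Let $R\subseteq Q$, and let
$\beta$ be a word of length at most $\Bc$ such that $R\cdot\beta=R$ and such that
$r\beta\toe s$ implies $s\beta\toe s$. Put $I=\{s\in R\mid s\beta\toe s\}$. Let
$K\geq1$, and let $\Xi$ be a nonempty set of stacks such that:
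\begin{enumerate}
\item[(i)] for $\theta\in\Xi$ we have $\beta\theta\in\Xi$, and $r\theta$ is reachable
for all $r\in R$;
\item[(ii)] for $s\in I$ the class $C_s=[s\theta]$ is the same for all $\theta\in\Xi$,
and the classes $C_s$ belong to a closed set $S_0$ of size at most $K$.
\end{enumerate}
Then there are at most $(K\Uc)^{2|Q|}$ views $\theta|_R$ with $\theta\in\Xi$, and each
has weight at most $K\Uc$.
\end{lemma}

\begin{proof}
\emph{The limit.} For all $\theta,\theta'\in\Xi$ we have
\begin{equation}\label{eq:contract}
 \lev_R(\beta\theta,\beta\theta')\geq1+\lev_R(\theta,\theta').
\end{equation}
Indeed, let $r\in R$. If $r\beta$ does not vanish, apply Lemma~\ref{lem:cong}.
Otherwise $r\beta\toe s\in I$, and $[r\beta\theta]=C_s=[r\beta\theta']$.

There are finitely many reachable classes, so the finite levels between them are
bounded. By~\eqref{eq:contract} and (i) there is thus a least $e\geq1$ such that all
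stacks $\beta^e\theta$ with $\theta\in\Xi$ have the same view from $R$. Fix one such
stack $\theta_\infty$. Then $\beta\theta_\infty$ is another one, so
$(\beta\theta_\infty)|_R=\theta_\infty|_R$. Put
$\lambda(\theta)=\lev_R(\theta,\theta_\infty)$. Now~\eqref{eq:contract} gives
\begin{equation}\label{eq:lambda}
 \lambda(\beta\theta)\geq1+\lambda(\theta)\qquad\text{for }\theta\in\Xi.
\end{equation}

Let $S=S_0\cup\Sub(R,\beta,\theta_\infty)$. For $r\in R$, the class
$[r\theta_\infty]=[r\beta\theta_\infty]$ lies in $S_0$ if $r\beta$ vanishes, and is
supported by $S$ by Lemma~\ref{lem:sub}(a) otherwise. So $S$ is closed by
Lemma~\ref{lem:sub}(b). It contains all entries of $\theta_\infty|_R$, and
$|S|\leq K+|Q|(\Bc+1)$. Take $S^+$ from Lemma~\ref{lem:leave}.

\medskip\noindent
\emph{Recipes.} Put $k=2\Bc^2$, and let $F$ be the set of classes at distance less
than $k$ from some $C_s$ with $s\in I$. Then $F\subseteq S^+$ and
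$|F|\leq|Q|(|\Delta|+1)^k$. We define \emph{recipes} of two kinds, and say when a
recipe \emph{yields} a class over a stack $\zeta$.
\begin{enumerate}
\item A class in $S^+$ is a recipe. It yields itself over every $\zeta$.
\item A tuple $(t,\nu,(\tau_u)_{u\in t\cdot\nu})$ with $t\in Q$ and $|\nu|=\Dc+1$ is a
recipe if every $\tau_u$ is either a class in $F$, or a configuration $v\xi$ with
$|\xi|\leq\Dc$ and $v\cdot\xi\subseteq R$. It yields $C$ over $\zeta$ if $C$ contains
a stable $t\nu\rho$ such that, for every $u\in t\cdot\nu$, the class $[u\rho]$ equals
$\tau_u$ in the former case and $[v\xi\zeta]$ in the latter.
\end{enumerate}
There are at most $|S^+|$ recipes of the first kind and at most
$|Q||\Gamma|^{\Dc+1}\bigl(|F|+|Q|(|\Gamma|+1)^{\Dc}\bigr)^{|Q|}$ of the second. So the
total is at most $K\Tc$, for some $\Tc\in\dexp$ that depends only on $\Pp$. Applying
Lemma~\ref{lem:cong} to $t\nu$ and then to each $v\xi$, we see that if one recipe
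yields $[c]$ over $\zeta$ and $[c']$ over $\zeta'$, then
\begin{equation}\label{eq:recipe}
 \lev(c,c')\geq\lev_R(\zeta,\zeta').
\end{equation}

\begin{claim}\label{cl:exists}
For all $r\in R$ and $\theta\in\Xi$ there are a recipe $\sigma(r,\theta)$ and a number
$j=j(r,\theta)$ with $1\leq j\leq e$ such that $\sigma(r,\theta)$ yields $[r\theta]$
over $\beta^j\theta$.
\end{claim}

If $[r\theta]\in S^+$, take this class and $j=1$. Suppose otherwise. Since
$R\cdot\beta=R$, there is a run
\[
 r_e\beta^e\theta\to^*r_{e-1}\beta^{e-1}\theta\to^*\dots\to^*r_0\theta=r\theta
\]
with all $r_i\in R$. By Lemma~\ref{lem:monoid}(a) we can make each of its $e$ segments
at most $\Bc^2$ steps long. It starts in the class $[r_e\theta_\infty]\in S$, so
Lemma~\ref{lem:leave} provides $t\nu\rho$ and $c$. Say that $c$ lies on the segment
starting in $r_h\beta^h\theta$. At least $\Dc$ steps follow $c$, so
$h\geq\Dc/\Bc^2>k$. Put $j=h-k$.

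Let $u\in t\cdot\nu$. The class $[u\rho]$ is within distance $\Bc^2+\Bc<k$ of
$[r_h\beta^h\theta]$. Take a run from $r_h\beta^k\beta^j\theta$ into $[u\rho]$ with
fewer than $k$ reading steps. There are two cases.
\begin{itemize}
\item The run never reaches the stack $\beta^j\theta$. Then it ends in some
$v\xi\beta^j\theta$ with $r_h\beta^k\to^*v\xi$. We have $v\cdot\xi\subseteq R$ and
$|\xi|\leq k\Bc+k\leq\Dc$. Put $\tau_u=v\xi$.
\item The run pops $k$ copies of $\beta$, one after another. One of them is popped by
$\eps$-steps alone. At that point the run is in a configuration $s\beta^i\theta$ with
$s\in I$, whose class is $C_s$. Hence $[u\rho]\in F$, and we put $\tau_u=[u\rho]$.
\end{itemize}
The recipe $(t,\nu,(\tau_u)_u)$ proves the claim.

\begin{claim}\label{cl:e}
We have $e\leq|Q|K\Tc$.
\end{claim}

To each $\theta\in\Xi$ with finite $\lambda(\theta)$ assign a pair
$(r,\sigma(r,\theta))$, where $r\in R$ satisfies
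$\lev(r\theta,r\theta_\infty)=\lambda(\theta)$. We show that this pair determines
$\lambda(\theta)$. Suppose that $\theta$ and $\theta'$ receive the same pair and that
$\ell=\lambda(\theta)<\lambda(\theta')$. Let $j=j(r,\theta)$ and $j'=j(r,\theta')$.
By~\eqref{eq:lambda}, both $\lambda(\beta^j\theta)$ and $\lambda(\beta^{j'}\theta')$
exceed $\ell$. Hence, by~\eqref{eq:recipe} and~\eqref{eq:ultra},
\[
 \lev(r\theta,r\theta')\geq\lev_R(\beta^j\theta,\beta^{j'}\theta')>\ell.
\]
Together with $\lev(r\theta',r\theta_\infty)>\ell$ this gives
$\lev(r\theta,r\theta_\infty)>\ell$, a contradiction.

So $\lambda$ takes at most $E=|Q|K\Tc$ finite values on $\Xi$. By~\eqref{eq:lambda},
$\lambda(\beta^E\theta)=\infty$ for every $\theta\in\Xi$. Thus $e\leq E$, as claimed.

\medskip\noindent
\emph{The number of views.} Suppose that $\sigma(r,\theta)=\sigma(r,\theta')$ and
$j(r,\theta)=j(r,\theta')=j_r$ for all $r\in R$. Then~\eqref{eq:recipe}
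and~\eqref{eq:contract} give
\[
 \lev_R(\theta,\theta')\geq\min_{r\in R}\lev_R(\beta^{j_r}\theta,\beta^{j_r}\theta')
 \geq1+\lev_R(\theta,\theta'),
\]
so $\theta|_R=\theta'|_R$. Therefore there are at most
$(K\Tc e)^{|Q|}\leq(K|Q|\Tc)^{2|Q|}$ views.

\medskip\noindent
\emph{The weight of a view.} Fix $\theta\in\Xi$. Let $S'$ be the union of $S^+$, of
$\Sub(R,\beta^e,\theta)$, and of the following sets for each $r\in R$ whose recipe
$\sigma(r,\theta)$ is of the second kind. With $t\nu\rho\in[r\theta]$ and $j$ as in
Claim~\ref{cl:exists}, we add $\Sub(\{t\},\nu,\rho)$, and we add
$\Sub(\{v\},\xi,\beta^j\theta)$ for every entry $\tau_u=v\xi$ of the recipe.

The set $S'$ contains all classes $[r\theta]$ with $r\in R$. It also supports them:
either $[r\theta]\in S^+$, or Lemma~\ref{lem:sub}(a) applies to the stable
configuration $t\nu\rho$. Now we use Lemma~\ref{lem:sub}(b) three times.
\begin{itemize}
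\item $S'$ supports all of $\Sub(R,\beta^e,\theta)$, since it supports $[r\theta]$ for
$r\in R$.
\item $S'$ supports all of each $\Sub(\{v\},\xi,\beta^j\theta)$, since
$[s\beta^j\theta]\in\Sub(R,\beta^e,\theta)$ for $s\in v\cdot\xi\subseteq R$.
\item $S'$ supports all of each $\Sub(\{t\},\nu,\rho)$, since every $[u\rho]$ with
$u\in t\cdot\nu$ lies in $F\subseteq S^+$ or in a set from the previous item.
\end{itemize}
So $S'$ is closed. Its size is at most
$K\Tc+|Q|(e\Bc+1)+|Q|^2(|Q|+1)(\Dc+2)$. By Claim~\ref{cl:e} this is at most $K\Uc$ for
a suitable $\Uc\in\dexp$, which we take to be at least $|Q|\Tc$ and at least $2|Q|+1$.
\end{proof}

\begin{theorem}\label{thm:size}
If there are finitely many reachable classes, then there are at most $\Zc$ of them,
for some $\Zc\in\dexp$.
\end{theorem}

\begin{proof}
Cut the stack of every reachable configuration as in Lemma~\ref{lem:cut}. For
$0\leq i\leq2\Bc^2$, let $V_i$ be the set of views $\eta|_{q\cdot\alpha}$ such that
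$q\alpha\eta$ is reachable and $\eta$ consists of the lowest $i$ pieces of
$\alpha\eta$. Taking $\alpha=\eps$ shows that every reachable class is the single
entry of a view in some $V_i$. We prove by induction that all views in $V_i$ have
weight at most $\Uc^i$, and that
\[
 |V_i|\leq2^{|Q|}W^i,\qquad\text{where }W=2^{|Q|}|\Gamma|+\Bc\,\Uc^{4|Q|\Bc^2}.
\]
Summing over $i\leq2\Bc^2$ then gives the theorem.

A view in $V_0$ is determined by its index set and has weight at most $1$. A view in
$V_{i+1}$ has the form $(\gamma\eta)|_R$, where $\gamma$ is a piece and
$y=\eta|_{R\cdot\gamma}$ belongs to $V_i$. Fix $y$, and a closed set $S_0$ of size at
most $\Uc^i$ containing its entries.

If $\gamma$ is a single symbol, the view is determined by $y$, $R$, and $\gamma$, by
Lemma~\ref{lem:cong}. Its entries lie in $S_0\cup\Sub(R,\gamma,\eta)$. This set is
closed by Lemma~\ref{lem:sub}(b) and has size at most $\Uc^i+2|Q|\leq\Uc^{i+1}$.

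If $\gamma$ is a loop, then $R=R\cdot\gamma$ is the index set of $y$. Fix also
$m=\varphi(\gamma)$, in one of at most $\Bc$ ways. Let $\Xi$ consist of the stacks
$\beta_m^j\gamma\eta$ with $j\geq0$, for all $\gamma$ and $\eta$ that arise with these
$y$ and $m$. By Lemma~\ref{lem:pump}, the hypotheses of Lemma~\ref{lem:main} hold with
$\beta=\beta_m$ and $K=\Uc^i$; the class $C_s$ is the entry of $y$ at $s'$. We obtain
at most $\Uc^{2|Q|(i+1)}\leq\Uc^{4|Q|\Bc^2}$ views, each of weight at most
$\Uc^{i+1}$.

Thus each $y$ gives rise to at most $W$ views in $V_{i+1}$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\begin{theorem}\label{thm:algorithm}
Given $Z\geq1$, one can decide in time polynomial in $|\Pp|\cdot\Bc\cdot Z^{|Q|}$
whether there are at most $Z$ reachable classes.
\end{theorem}

\begin{proof}
Let $N_k$ be the number of $\approx_k$-classes of reachable configurations. There are
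at most $Z$ reachable classes if and only if $N_Z\leq Z$. One direction is clear. For
the other, $1=N_0\leq\dots\leq N_Z\leq Z$ forces $N_k=N_{k+1}$ for some $k$. On
reachable configurations $\approx_k$ is then a bisimulation, so it equals $\approx$.

Write $\eta\equiv_k\eta'$ if $\varphi(\eta)=\varphi(\eta')$ and
$r\eta\approx_k r\eta'$ whenever $r\eta$ is reachable. This equivalence has at most
$\Bc N_k^{|Q|}$ classes. If $rX\eta$ is reachable, then so is $s\eta$ for every
$s\in r\cdot X$. Hence $\eta\equiv_k\eta'$ implies $X\eta\equiv_k X\eta'$, by
Lemma~\ref{lem:cong}. A \emph{table} for $k$ consists of
\begin{itemize}
\item a list with one representative of each $\equiv_k$-class;
\item the representative of $X\eta$, for every symbol $X$ and listed $\eta$;
\item the relation $\approx_k$ on the reachable configurations $r\eta$ with $\eta$
listed.
\end{itemize}
With this table we can find the representative of any stack by reading it from the
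bottom, and so decide $\approx_k$ for any two reachable configurations. By listing
moves we can then decide $\approx_{k+1}$ for reachable configurations, and hence also
$\equiv_{k+1}$. All these tests take time polynomial in $|\Pp|$, the table, and their
arguments. The tests for $\approx_0$ and $\equiv_0$ need no table.

We build the tables for $k=0,\dots,Z$ in turn. Start the list with the empty stack,
and add $X\eta$, for listed $\eta$, whenever it is not $\equiv_k$-equivalent to a
listed stack. Once nothing can be added, every class is represented, and we fill in
the rest of the table. No listed stack is longer than the list. If a list ever has
more than $\Bc Z^{|Q|}$ entries, then $N_k>Z$ and we reject. Otherwise we read $N_Z$
off the last table.
\end{proof}

Taking $Z=\Zc$ from Theorem~\ref{thm:size}, after applying Lemma~\ref{lem:normal},
proves the upper bound in Theorem~\ref{thm:complete}.

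\section{Lower bound}\label{sec:lower}

Given an alternating Turing machine, we construct two configurations that reach
finitely many classes and are weakly bisimilar exactly when the machine accepts. A
counter then turns this equivalence question into a finiteness question. The
constructed $\eps$-PDS is in normal form.

\subsection{Alternating Turing machines}

We use machines whose head stays at cell $0$ of a cyclic tape, while the tape rotates.
Such a machine $\Mm$ has existential and universal states, an initial state $q_0$, a
tape alphabet $\Upsilon$ with a blank $\Box$, and transitions $t=(q,a,q',a',d)$ with
$d\in\{-1,1\}$. Given $n\geq1$, a \emph{tape} is a function
$w\colon\mathbb{Z}/2^n\mathbb{Z}\to\Upsilon$. The transition $t$ applies to $(q,w)$ if
$w(0)=a$. It leads to $(q',w')$ with $w'(i)=\widetilde w(i+d)$, where $\widetilde w$
is $w$ with cell $0$ overwritten by $a'$.

We assume that no infinite computation starts from $q_0$ and the blank tape. A
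configuration of $\Mm$ is \emph{accepting} if it is existential and has an accepting
successor, or it is universal and all its successors are accepting. The machine
accepts if $q_0$ with the blank tape is accepting.

Deciding acceptance, given $\Mm$ and $n$ in unary, is 2-\EXP-hard. Indeed, every
language in 2-\EXP{} is accepted by an alternating machine in exponential
space~\cite{CKS}. Equip that machine with a clock, and let it begin by writing its
input, using additional states.

\subsection{Gadgets for conjunction and disjunction}

A \emph{node} consists of two states $p$ and $\overline p$. It \emph{holds} at a stack
$\eta$ if $p\eta\approx\overline p\eta$. We write $\node{p}\alpha$ for the pair
$(p\alpha,\overline p\alpha)$. Let $(c_i,d_i)$ be finitely many pairs of
configurations. We use their indices as actions, and $g$ is one more action.

The definition $\node{p}X:=\bigwedge_i(c_i,d_i)$ stands for the rules $pX\rw{i}c_i$
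and $\overline pX\rw{i}d_i$. Then $p$ holds at $X\eta$ if and only if
$c_i\eta\approx d_i\eta$ for all $i$.

The definition $\node{p}X:=\bigvee_i(c_i,d_i)$ stands for the following
rules~\cite{JS08}, where $s$ and the $s_i$ are fresh states and $j\neq i$:
\begin{align*}
 &pX\rw{g}sX, && pX\rw{g}s_iX, && \overline pX\rw{g}s_iX,\\
 &sX\rw{i}c_i, && s_iX\rw{i}d_i, && s_iX\rw{j}c_j.
\end{align*}
The only move of $pX\eta$ that $\overline pX\eta$ cannot copy leads to $sX\eta$.
Moreover, $sX\eta$ and $s_iX\eta$ differ only in their $i$-moves. So $p$ holds at
$X\eta$ if and only if $c_i\eta\approx d_i\eta$ for some $i$. Both gadgets also work
for an empty family.

\subsection{Encoding tapes}

The stack symbols are the pairs $(j,a)$ with $0\leq j\leq n$ and $a\in\Upsilon$,
together with a symbol $\bot$. The pair $(j,a)$ has \emph{rank} $j$ and \emph{letter}
$a$. The symbol $\bot$ has rank $0$ and letter $\Box$. It will never be popped, so
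whatever lies under it is irrelevant, and for now all stacks end with $\bot$.

A \emph{$j$-jump} removes the top symbol, unless it is $\bot$, and then removes
symbols until the top one has rank at most $j$. Every stack $\eta$ denotes a tape, as
follows. Write a cell number as $i=\sum_{j=1}^nb_j2^{j-1}$ with $b_j\in\{0,1\}$. For
$j=1,\dots,n$ in turn, perform a $j$-jump if $b_j=1$. Then $\tape(\eta)(i)$ is the
letter of the symbol left on top. In particular, the top symbol of $\eta$ holds cell
$0$. If it is not $\bot$, changing its letter affects no other cell.

A word is \emph{sparse} if all its symbols have positive rank and between any two
symbols of equal rank there is one of smaller rank. A \emph{block} is a symbol $(0,a)$
followed by a sparse word.

\begin{lemma}\label{lem:block}
Sparse words have length less than $2^n$. For every tape $w$ there is a block $\beta$
such that $\tape(\beta\eta)=w$ for all $\eta$.
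\end{lemma}

\begin{proof}
The smallest rank in a sparse word occurs only once, and it splits the word into two
sparse words using fewer ranks. The length bound follows by induction.

Define sequences of ranks by $z_{n+1}=\eps$ and $z_j=z_{j+1}\,j\,z_{j+1}$, and
consider a block with ranks $0z_1$. Before bit $b_j$ is processed, the top symbol is
followed by symbols with ranks $z_j$. Among these $2^{n-j+1}$ symbols, the top one
included, $b_j=0$ selects the first half and $b_j=1$ the second. So the $2^n$ cell
numbers lead to distinct symbols of the block, whose letters we choose according to
$w$.
\end{proof}

\subsection{Testing a block}

We introduce \emph{test states} $\Stop$, $\Rep_j$, and $\Look_{j,c,k}$. The state
$\Stop$ has no rules. Every other test state $p$ has a \emph{threshold}. It has the
rule $pX\rw{\eps}p$ for each $X$ of rank above the threshold, and the reading rules
below are only for the remaining symbols $X$.

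For $1\leq j\leq n$, the state $\Rep_j$ has threshold $j$ and the rules
$\Rep_jX\rw{g}\Stop\,X$ for $X$ of rank exactly $j$.

The state $\Look_{j,c,k}$, where $1\leq j\leq n+1$, $c\in\{-1,0,1\}$, and
$0\leq k\leq n$, has threshold $k$. It reads the $j$-th bit of a cell number, with
carry $c$. For $j\leq n$ and $b\in\{0,1\}$, let $c'=\lfloor(b+c)/2\rfloor$ and put
\begin{align*}
 \Look_{j,c,k}X&\rw{b}\Look_{j+1,c',n}X &&\text{if $b+c$ is even},\\
 \Look_{j,c,k}X&\rw{b}\Look_{j+1,c',j}\check X &&\text{if $b+c$ is odd},\\
 \Look_{n+1,c,k}X&\rw{a}\Stop\,X &&\text{if $X$ has letter $a$}.
\end{align*}
Here $\check X=\bot$ if $X=\bot$, and $\check X=\eps$ otherwise.

\begin{lemma}\label{lem:tests}
Let $\gamma$ be sparse, let the top symbol of $\eta$ have rank $0$, and let
$Y\neq\bot$ have rank $j$.
\begin{enumerate}
\item[(a)] If $j\geq1$, then $\Rep_j\gamma\eta\approx\Stop\,\gamma\eta$ if and only if
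$Y\gamma$ is sparse.
\item[(b)] If $j=0$, then $\Look_{1,0,n}Y\gamma\eta\approx\Look_{1,d,0}\gamma\eta$ if
and only if $\tape(Y\gamma\eta)(i)=\tape(\eta)(i+d)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions in (a) say that the first symbol of $\gamma\eta$ of rank at most $j$
has rank less than $j$.

For (b), consider $\Look_{1,c,n}\zeta$ for any stack $\zeta$. While reading the bits
$b_1\dots b_n$ of $i$, it computes the bits of $i+c$ modulo $2^n$ and performs the
corresponding jumps. Its moves are deterministic, and its maximal sequences of actions
are the words $b_1\dots b_n\,\tape(\zeta)(i+c)$. The configuration
$\Look_{1,d,0}\gamma\eta$ first pops $\gamma$ by $\eps$-steps, and so has the same
moves as $\Look_{1,d,n}\eta$. Deterministic configurations are bisimilar exactly when
they have the same sequences of actions.
\end{proof}

\subsection{Simulating the machine}

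We add a node $\Play_q$ for every state of $\Mm$, and nodes $\Push_t$ and $\Chk_t$ for
every transition. Below, $t=(q,a,q',a',d)$, and $X$ and $Y$ are symbols other than
$\bot$. In the first line $t$ ranges over the transitions that begin with $q,a$.
\begin{align}
 \node{\Play_q}(0,a)&:=
  \begin{cases}
   \bigvee_t\node{\Push_t}(0,a')&\text{if $q$ is existential},\\
   \bigwedge_t\node{\Push_t}(0,a')&\text{if $q$ is universal};
  \end{cases}\label{g:play}\\
 \node{\Push_t}X&:=\textstyle\bigvee_Y\node{\Chk_t}YX;\label{g:push}\\
 \node{\Chk_t}Y&:=\node{\Push_t}Y\wedge(\Rep_j,\Stop)
  \quad\text{if $Y$ has rank $j\geq1$};\label{g:more}\\
 \node{\Chk_t}Y&:=\node{\Play_{q'}}Y\wedge(\Look_{1,0,n}Y,\Look_{1,d,0})
  \quad\text{if $Y$ has rank $0$}.\label{g:done}
\end{align}

\begin{lemma}\label{lem:play}
Let $(q,w)$ be a configuration that $\Mm$ can reach. Let $\eta$ have a top symbol of
the form $(0,a)$, and let $\tape(\eta)=w$. Then $\Play_q$ holds at $\eta$ if and only
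if $(q,w)$ is accepting.
\end{lemma}

\begin{proof}
We use induction on the length of the longest computation from $(q,w)$. We have
$a=w(0)$, so~\eqref{g:play} ranges over the applicable transitions. Let
$t=(q,a,q',a',d)$ be one of them, leading to $(q',w')$. Let $\widetilde\eta$ be $\eta$
with top symbol $(0,a')$, so that $w'(i)=\tape(\widetilde\eta)(i+d)$. It suffices to
show that $\Push_t$ holds at $\widetilde\eta$ if and only if $(q',w')$ is accepting.

Let $\gamma$ be sparse. By \eqref{g:push}--\eqref{g:done} and Lemma~\ref{lem:tests},
$\Push_t$ holds at $\gamma\widetilde\eta$ if and only if there is $Y$ such that
\begin{itemize}
\item $Y\gamma$ is sparse and $\Push_t$ holds at $Y\gamma\widetilde\eta$, or
\item $Y\gamma$ is a block, $\tape(Y\gamma\widetilde\eta)=w'$, and $\Play_{q'}$ holds
at $Y\gamma\widetilde\eta$.
\end{itemize}
Sparse words have bounded length, and their suffixes are sparse. Starting from
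$\gamma=\eps$, we conclude that $\Push_t$ holds at $\widetilde\eta$ if and only if
$\Play_{q'}$ holds at $\beta\widetilde\eta$ for some block $\beta$ with
$\tape(\beta\widetilde\eta)=w'$. Such blocks exist by Lemma~\ref{lem:block}. By the
induction hypothesis, for each of them $\Play_{q'}$ holds at $\beta\widetilde\eta$
exactly when $(q',w')$ is accepting.
\end{proof}

\begin{lemma}\label{lem:finite}
The configurations whose state has been introduced so far, with arbitrary stacks, fall
into finitely many classes.
\end{lemma}

\begin{proof}
From a test state only test states are reached, and at most $n+1$ consecutive moves
are possible. Over finitely many actions there are finitely many behaviors of bounded
depth, so the test states contribute finitely many classes. Every popping rule leads
to a test state. Hence $p\cdot X$ consists of test states, for every state $p$
introduced so far. By Lemma~\ref{lem:cong}, the class of $pX\eta$ is determined by
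$p$, $X$, and the view $\eta|_{p\cdot X}$, for which there are finitely many
possibilities.
\end{proof}

\subsection{The initial configuration}

The stack $\eta_0=(0,\Box)\bot$ denotes the blank tape. Following~\cite{GP}, we add a
counter. It uses a new state $f$, new symbols $H$ and $\#$, a new action $\$$, and the
rules
\[
 f\#\rw{g}fH\#,\quad fH\rw{g}fHH,\quad fH\rw{g}f,\quad
 fH\rw{\$}\Play_{q_0}\eta_0,\quad f\#\rw{\$}\overline{\Play}_{q_0}\eta_0.
\]
The initial configuration is $f\#$. The whole system can be constructed in time
polynomial in $n$ and the size of $\Mm$.

\begin{lemma}
There are finitely many classes reachable from $f\#$ if and only if $\Mm$ accepts.
\end{lemma}

\begin{proof}
Let $C=[\Play_{q_0}\eta_0]$ and $\overline C=[\overline{\Play}_{q_0}\eta_0]$. By
Lemma~\ref{lem:play}, $C=\overline C$ if and only if $\Mm$ accepts. All configurations
$fH^i\#$ are reachable. Each has a $g$-move, and all its $g$-moves stay in this family.
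As $\bot$ is never popped, its only $\$$-move leads into $C$ if $i\geq1$, and into
$\overline C$ if $i=0$.

If $C=\overline C$, then all $fH^i\#$ are weakly bisimilar, and
Lemma~\ref{lem:finite} covers the other reachable configurations. If
$C\neq\overline C$, then $i$ is the least number of $g$-moves leading from $fH^i\#$ to
a configuration with a $\$$-move into $\overline C$. This number depends only on the
class, so the classes $[fH^i\#]$ are pairwise distinct.
\end{proof}

This proves the lower bound and completes the proof of Theorem~\ref{thm:complete}.

\section{Conclusion}

We have reproved the theorem of G\"oller and Parys with finite stacks, a flat
decomposition, and a reduction without address counters. The main saving comes from
pumping a short substitute for a loop: any state that silently pops the substitute
also silently pops the loop, so $\eps$-transitions need almost no separate treatment.
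Their determinism is still essential, since it gives finite branching and makes
$\eps$-steps preserve classes. The proof therefore does not extend as it stands to
unrestricted $\eps$-transitions, a case left open in~\cite{GP}.

\begin{thebibliography}{99}

\bibitem{CKS}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation.
\emph{J. ACM}, 28(1):114--133, 1981.

\bibitem{EHRS}
J.~Esparza, D.~Hansel, P.~Rossmanith, and S.~Schwoon.
Efficient algorithms for model checking pushdown systems.
In \emph{Proc. CAV 2000}, LNCS 1855, pages 232--247, 2000.

\bibitem{GP20}
S.~G\"oller and P.~Parys.
Bisimulation finiteness of pushdown systems is elementary.
In \emph{Proc. LICS 2020}, pages 521--534, 2020. arXiv:2005.06285.

\bibitem{GP}
S.~G\"oller and P.~Parys.
Weak bisimulation finiteness of pushdown systems with deterministic
$\eps$-transitions is 2-ExpTime-complete.
arXiv:2608.10583, 2026.

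\bibitem{Jancar}
P.~Jan\v{c}ar.
Deciding semantic finiteness of pushdown processes and first-order grammars w.r.t.\
bisimulation equivalence.
\emph{J. Comput. Syst. Sci.}, 109:22--44, 2020. arXiv:1305.0516.

\bibitem{JS19}
P.~Jan\v{c}ar and S.~Schmitz.
Bisimulation equivalence of first-order grammars is ACKERMANN-complete.
In \emph{Proc. LICS 2019}, 2019. arXiv:1901.07170.

\bibitem{JS08}
P.~Jan\v{c}ar and J.~Srba.
Undecidability of bisimilarity by Defender's forcing.
\emph{J. ACM}, 55(1):1--26, 2008.

\bibitem{Stearns}
R.~E. Stearns.
A regularity test for pushdown machines.
\emph{Information and Control}, 11(3):323--340, 1967.

\bibitem{Valiant}
L.~G. Valiant.
Regularity and related problems for deterministic pushdown automata.
\emph{J. ACM}, 22(1):1--10, 1975.

\end{thebibliography}

\end{document}
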